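# All Simple Filippov Algebras Are Algebras of Jacobians

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is shown that, for $n\ge 3$ and in characteristic zero, every simple $n$-Lie (Filippov) algebra becomes, after an extension of scalars, a dense subalgebra of one of four known algebras. No finiteness, grading, topology or Leibniz rule is assumed. The bracket is therefore always the Jacobian of $n$ formal power series, so that the fundamental identity of Nambu mechanics has no simple solutions beyond the classical ones. This proves a conjecture of Camacho, Cao, Omirov and Tan. As an example, we show that $su(N)$, $N\ge3$, cannot be obtained by freezing $n-2$ entries of a simple $n$-bracket.

## 1. Introduction

In 1973 Nambu [1] replaced the Poisson bracket by the Jacobian of three functions and looked for its quantum counterpart. For the Jacobian of $n$ functions the role of the Jacobi identity is played by the 'fundamental identity' [2,3], which defines the $n$-Lie or Filippov algebras. For $n=2$ this identity has simple solutions, such as $su(N)$ for $N\geq 3$ or the Moyal algebra, which are not Poisson algebras of functions on a surface, and it is to these that quantization leads. Similar solutions have long been sought for $n\ge3$, also in the theory of M2-branes [4]. Natural deformations of the Jacobian turned out to be obstructed [3,5,6], while the Zariski quantization [7] is again a Jacobian, built from a new commutative product. In contrast, the even brackets of de Azcárraga, Perelomov and Pérez Bueno [8] obey a weaker, fully antisymmetrized identity, and every simple Lie algebra provides examples of them.

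The underlying algebraic problem is to find all simple Filippov algebras with $n\ge 3$. Over an algebraically closed field of characteristic zero, Ling [9] showed that there is only one of finite dimension. Cantarini and Kac [10] showed that there are four linearly compact ones, and asked what happens without this hypothesis. Many further simple algebras are known (see [11]). Recently Camacho, Cao, Omirov and Tan [12] conjectured that all the infinite-dimensional ones embed in the derived algebra of an algebra of Jacobians modulo its centre. They proved this for several families, among them the algebras which come from simple generalized Poisson $n$-Lie algebras. In these cases a commutative product is available from the start.

We prove here that, after an extension of scalars, *every* simple Filippov algebra with $n\ge3$ is dense in one of the four algebras of Cantarini and Kac (Theorem 6.1). The conjecture of [12] follows.

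The proof studies the associative algebra generated by the inner derivations, filtered by the number of factors. If this filtration does not terminate, the symbols satisfy Plücker relations, much as Nambu tensors do [13,14], and these produce a subalgebra of finite codimension (Sec. 3). If it terminates, as it does for the Moyal algebra when $n=2$, the sandwich theorem of Kostrikin and Zel'manov [15] forces the dimension to be finite (Sec. 4). In Sec. 5 the subalgebra of finite codimension is used to construct a linearly compact completion. The general plan of passing from identities to a subalgebra of finite codimension, and from there to a completion, follows the work of Razmyslov [16] and Guillemin [17] on Lie algebras of Cartan type.

## 2. Filippov algebras

Throughout the paper $n\ge3$, and all fields have characteristic zero. Brackets and products of subspaces denote linear spans.

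**Definition 2.1.** A *Filippov algebra* over $k$ is a vector space $L$ with a skew-symmetric $n$-linear bracket such that all the operators
$$\mathrm{ad}(x_1,\dots,x_{n-1}):v\mapsto[x_1,\dots,x_{n-1},v]$$
are derivations of the bracket (*fundamental identity*). An *ideal* is a subspace stable under these operators. $L$ is *simple* if its bracket is non-zero and its only ideals are $0$ and $L$.

The operators $\mathrm{ad}(x_1,\dots,x_{n-1})$ span a Lie algebra $\mathfrak g$, in which
$$[D,\mathrm{ad}(x_1,\dots,x_{n-1})]=\sum_i\mathrm{ad}(x_1,\dots,Dx_i,\dots,x_{n-1}).\tag{2.1}$$
Let $x=(x_1,\dots,x_n)$ and $z=(z_1,\dots,z_{n-2})$. The fundamental identity is equivalent to
$$[[x_1,\dots,x_n],v,z]=\sum_i[[x_1,\dots,x_{i-1},v,x_{i+1},\dots,x_n],x_i,z]\tag{2.2}$$
([18], Appendix 1; see also [19], Sec. 3). This says that the antisymmetrization of the left-hand side in $x_1,\dots,x_n,v$ vanishes. Writing $[x]=[x_1,\dots,x_n]$, and $\hat x_i$ for $x$ with $x_i$ omitted, the fundamental identity and (2.2) become, respectively,
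$$\mathrm{ad}([x],z)=\sum_i(-1)^{n-i}\,\mathrm{ad}(\hat x_i)\,\mathrm{ad}(x_i,z),\tag{2.3}$$
$$\mathrm{ad}([x],z)=-\sum_i(-1)^{n-i}\,\mathrm{ad}(x_i,z)\,\mathrm{ad}(\hat x_i).\tag{2.4}$$
A simple algebra has zero centre and satisfies $L=[L,\dots,L]$. Adding (2.3) and (2.4) then gives $\mathfrak g=[\mathfrak g,\mathfrak g]$.

Let $M\subset\mathrm{End}\,L$ be the unital associative algebra generated by $\mathfrak g$. If $L$ is simple, its *centroid* $C=\mathrm{End}_M L$ is a division ring. Its elements can be moved into any entry of a bracket, so $C$ is a field and $L$ is a Filippov algebra over $C$. We call $L$ *central simple* if $C=k$. In this case, by Jacobson's density theorem, any linear map from a finite-dimensional subspace of $L$ into $L$ is the restriction of an element of $M$, and $L_K=L\otimes_kK$ is simple for every field $K\supset k$.

**Definition 2.2.** Let $F_r\subset M$ be the span of the products of at most $r$ elements of $\mathfrak g$, with $F_0=k$. We say that $L$ has *finite width* if $F_r=M$ for some $r$, and *infinite width* otherwise.

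The basic example of a Filippov algebra is $J=K[[y_1,\dots,y_n]]$ with the Nambu bracket $[f_1,\dots,f_n]=\det(\partial f_j/\partial y_i)$. We shall need the following four algebras:

a) $S^n=J/K$;

b) $W^n=K[[y_1,\dots,y_{n-1}]]$, whose bracket is the determinant with rows $(f_j)$, $(\partial f_j/\partial y_1),\dots,(\partial f_j/\partial y_{n-1})$;

c) $SW^n=\bigoplus_{j<n}y_jK[[y_n]]$, a subalgebra of $J$;

d) $O^n=K^{n+1}$, with the vector product of $n$ vectors.

A *linearly compact* space is the dual of a discrete vector space, with the topology of pointwise convergence. A linearly compact algebra has a continuous bracket, and is called simple if it is non-abelian and has no non-trivial closed ideals. We shall use two known theorems.

**Theorem 2.1 (Cantarini–Kac [10]; Ling [9] in finite dimension).** Over an algebraically closed field $K$, every simple linearly compact Filippov algebra is isomorphic to $S^n$, $W^n$, $SW^n$ or $O^n$.

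**Theorem 2.2 (Kostrikin–Zel'manov [15]).** A Lie algebra generated by finitely many elements $c$ with $(\mathrm{ad}\,c)^2=0$ ('sandwiches') is nilpotent.

Applying Theorem 2.2 to the universal Lie algebra generated by a given number of sandwiches, one sees that the nilpotency class is bounded in terms of that number alone.

## 3. Algebras of infinite width

**Proposition 3.1.** Let $L$ be central simple over $k$ and of infinite width. Then there are an algebraically closed field $K\supset k$ and a subspace $H\subset L_K$ such that
$$1\le\dim L_K/H\le n-1,\qquad[H,H,H,L_K,\dots,L_K]\subset H.\tag{3.1}$$
If $k$ is algebraically closed and $\dim L<|k|$, one may take $K=k$.

*Proof:* Put $m=n-1\geq2$. Since $[F_r,F_s]\subset F_{r+s-1}$, the algebra $R=\bigoplus_rF_r/F_{r-1}$ is a commutative Poisson algebra. It is generated by $R_1$, and $R_r\neq0$ for all $r$ because the width is infinite.

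Let $\phi(x_1,\dots,x_m)\in R_1$ be the symbol of $\mathrm{ad}(x_1,\dots,x_m)$. Taking symbols of order two in (2.3) gives the Plücker relations
$$\sum_i(-1)^i\phi(\hat x_i)\,\phi(x_i,z)=0.\tag{3.2}$$
For a finite-dimensional space $V$ with $\dim V\geq m$, the part of degree $r$ of the quotient of the symmetric algebra of $\wedge^mV$ by these relations is an irreducible $GL(V)$-module ([20], Secs. 7.4 and 8). It is therefore spanned by $r$-th powers of decomposable elements. Hence $R_r$ is spanned by the elements $\phi(u)^r$, $u\in L^m$.

We now invert a generic symbol. Let $U$ be the set $L^m$, and let $L^U$, $R^U$ be the algebras of all functions from $U$ to $L$, $R$, with pointwise operations. We regard $L$ as the constant functions in $L^U$. Let $u_1,\dots,u_m\in L^U$ be the coordinate functions, and put
$$p=\phi(u_1,\dots,u_m),\qquad B=R^U[p^{-1}],$$
$$\alpha_i(x)=p^{-1}\phi(u_1,\dots,u_{i-1},x,u_{i+1},\dots,u_m)\in B\qquad(x\in L^U).$$
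The Poisson bracket extends to $B$. Applied to $(u_1,\dots,u_m,x)$, eq. (3.2) gives
$$p\,\phi(x,z)=\sum_i\phi(u_1,\dots,u_{i-1},x,u_{i+1},\dots,u_m)\,\phi(u_i,z)\quad\text{in }R^U.\tag{3.3}$$
Using this in each entry, we find that $\phi(w)=p\det(\alpha_i(w_j))$ in $B$ for all $w=(w_1,\dots,w_m)\in(L^U)^m$.

Let $D=\mathrm{ad}(w)$ and $\partial_w=\{\phi(w),\cdot\,\}$. If $\Delta_{ij}(w)$ are the cofactors of the matrix $(\alpha_i(w_j))$, then
$$\partial_w=\det(\alpha_i(w_j))\,\{p,\cdot\,\}+p\sum_{i,j}\Delta_{ij}(w)\,\{\alpha_i(w_j),\cdot\,\}.\tag{3.4}$$
On the other hand, by (2.1), $\partial_wp=p\sum_l\alpha_l(Du_l)$ and
$$\partial_w\big(p\,\alpha_i(x)\big)=p\,\alpha_i(Dx)+p\sum_l\big(\alpha_i(x)\alpha_l(Du_l)-\alpha_l(x)\alpha_i(Du_l)\big).$$
Therefore
$$\alpha_i(Dx)=\partial_w\alpha_i(x)+\sum_l\alpha_i(Du_l)\,\alpha_l(x).\tag{3.5}$$
The rest of the proof has three steps.

a) *The map $\alpha=(\alpha_1,\dots,\alpha_m):L\to B^m$ is injective.* Let $x\in L$ and $\alpha(x)=0$. By (3.3) there is an $r$ such that $\phi(u)^r\phi(x,z)=0$ for all $u\in L^m$ and $z\in L^{n-2}$. Thus $R_r\,\phi(x,L,\dots,L)=0$. For fixed $r$, the elements $x$ with this property form an ideal, by (2.1) and because $\{R_1,R_r\}\subset R_r$. This ideal is not $L$, since $R_{r+1}\ne0$. Hence $x=0$.

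b) *Some $\alpha_i(x)$, $x\in L$, is not nilpotent.* Suppose the contrary. In characteristic zero the nilradical $\mathcal N$ of $B$ is stable under all derivations. By (3.5), the $x\in L^U$ with all $\alpha_i(x)\in\mathcal N$ form an ideal of $L^U$. It contains $L$, and so it contains $Du_l$ whenever $D=\mathrm{ad}(w)$ with $w\in L^m$. For such $w$ the cofactors $\Delta_{ij}(w)$ also lie in $\mathcal N$, because $m\ge2$.

Eqs. (3.4), (3.5) now give $\alpha(Dx)=\nabla_w\,\alpha(x)$, where $\nabla_w$ is a finite sum of operators $b\,\delta$ on $B^m$. Here $b\in\mathcal N$, and $\delta$ is either a matrix unit or a derivation of $B$ acting on each component.

Fix finitely many $w\in L^m$, and consider a product of $r$ of the corresponding operators $b\,\delta$. Move all the $\delta$'s to the right. The coefficient of each resulting term is a product of $r$ iterated derivatives of the $b$'s, of total order less than $r$. At least $r/2$ of these factors have order at most one, and so belong to a fixed finite subset of $\mathcal N$. The product therefore vanishes for large $r$. By a), any finite subset of $\mathfrak g$ generates a nilpotent (non-unital) associative algebra.

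But if $0\ne x\in L$, then $M\mathfrak gx$ is a non-zero ideal. Hence $x=ax$ for some $a\in M\mathfrak g$, and $a$ cannot be nilpotent. This is a contradiction.

c) By b), there is a $k$-algebra homomorphism $\chi$ from $B$ to an algebraically closed field $K$ which does not kill all the $\alpha_i(L)$. Extend the maps $\chi\alpha_i:L\to K$ to linear forms on $L_K$, and let $H$ be their common kernel. Its codimension lies between $1$ and $m$.

By (3.4) and (3.5), $\chi\alpha_i([w_1,\dots,w_m,x])$ is a sum of products of multilinear forms in disjoint sets of arguments. Each product contains either a factor $\chi\alpha_l(x)$, or a factor $\chi\alpha_l(w_j)$ for every $j$ with at most one exception. This formula extends to $L_K$ by multilinearity, and all its terms vanish if $w_1,w_2,x\in H$. This proves (3.1).

Finally, $\chi$ is only needed on the subalgebra $B_0$ generated by $p$ and the elements $\alpha_i(x)$, $\alpha_i(Du_l)$, $\{p,\alpha_i(x)\}$, $\{\alpha_l(x'),\alpha_i(x)\}$, where $x,x'\in L$ and $D=\mathrm{ad}(w)$, $w\in L^m$. Since $L$ is infinite-dimensional, $\dim B_0\le\dim L$. Suppose that $k$ is algebraically closed and $\dim L<|k|$. Then, for $\alpha_i(x)$ as in b), any quotient of $B_0[\alpha_i(x)^{-1}]$ by a maximal ideal has dimension less than $|k|$, and so equals $k$. ∎

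## 4. Algebras of finite width

In this section $L$ is central simple over $k$ and $M=F_r$. We shall show that $L$ is finite-dimensional. For a subspace $Y\subset L$ put
$$Y^{(0)}=Y,\qquad Y^{(j+1)}=[Y^{(j)},\dots,Y^{(j)}],$$
$$\mathfrak g(Y)=\mathrm{ad}(Y,\dots,Y),\qquad\mathfrak k(Y)=\mathrm{ad}(Y,L,\dots,L).$$
The first lemma allows us to move a deeply nested bracket through any element of $M$.

**Lemma 4.1.** $\mathfrak k(Y^{(r+1)})\,M\subset M\,\mathfrak g(Y)$ and $M\,\mathfrak k(Y^{(r+1)})\subset\mathfrak g(Y)\,M$.

*Proof:* By (2.4), $\mathfrak k(Y^{(1)})\subset M\mathfrak g(Y)$. Each term in (2.1) changes only one of the $n-1\ge2$ entries, so $\mathfrak g(Y)F_1\subset F_1\mathfrak k(Y)$. Hence $\mathfrak k(Y^{(1)})F_1\subset M\mathfrak k(Y)$. Applying this to $Y^{(r)},\dots,Y^{(1)}$ in turn gives
$$\mathfrak k(Y^{(r+1)})F_r\subset M\mathfrak k(Y^{(1)})\subset M\mathfrak g(Y).$$
The second inclusion follows in the same way from (2.3). ∎

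**Lemma 4.2.** There is a finite-dimensional subspace $E\subset L$ with the following properties:

a) if $v\in L$ and $\mathfrak g(E)v=0$, then $v=0$;

b) for each $t\in L$ there are finitely many $a_i,b_i\in M$ and $e_i\in E$ such that
$$\mathrm{ad}(t,z)=\sum_ia_i\,\mathrm{ad}(e_i,z)\,b_i\qquad\text{for all }z\in L^{n-2}.\tag{4.1}$$

*Proof:* Since $L^{(r+1)}=L$, there is a finite-dimensional $Y$ with $\mathfrak k:=\mathfrak k(Y^{(r+1)})\ne0$. If $\mathfrak g(Y)v=0$, then $\mathfrak kMv=0$ by Lemma 4.1, so $Mv\neq L$ and $v=0$. The same lemma gives $L=M\mathfrak kL=\mathfrak g(Y)L$.

Since $\mathfrak g=[\mathfrak g,\mathfrak g]$, we may choose a finite-dimensional $E\supset Y$ with $\mathfrak g(Y)\subset[\mathfrak g(E),\mathfrak g(E)]$. Then a) holds, and $L$ is spanned by the elements $[D,D']t$ with $D,D'\in\mathfrak g(E)$, $t\in L$.

Write $\equiv$ for equality of functions of $z$ modulo functions having the form of the right-hand side of (4.1). Eqs. (2.3), (2.4) with $x=(e_1,\dots,e_{n-1},t)$ give, for $D\in\mathfrak g(E)$,
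$$\mathrm{ad}(Dt,z)\equiv D\,\mathrm{ad}(t,z),\qquad\mathrm{ad}(Dt,z)\equiv-\mathrm{ad}(t,z)\,D.$$
Using the first rule for $D$ and the second for $D'$, we obtain
$$\mathrm{ad}(DD't,z)\equiv-D\,\mathrm{ad}(t,z)\,D'\equiv\mathrm{ad}(D'Dt,z).$$
Thus $\mathrm{ad}([D,D']t,z)\equiv0$, which proves b). ∎

The next notion is a vector-valued form of finite partition rank [21].

**Definition 4.1.** A multilinear map $f(x_1,\dots,x_s)$ from $L$ to a vector space is *split* if it is a finite sum of terms $\lambda(x_I)\,h(x_{I^c})$. Here $I$ is a non-empty subset of $\{1,\dots,s\}$, $\lambda$ is a scalar multilinear form in the $x_i$ with $i\in I$, and $h$ is a vector-valued multilinear map in the remaining variables (a constant vector if there are none).

A split map remains split if a linear map is applied to its values or to any of its variables.

Define $f_0(x)=x$ and $f_{j+1}=[f_j,\dots,f_j]$, where the $n$ copies of $f_j$ have disjoint sets of variables. Thus $f_j$ is a multilinear map in $n^j$ variables. As in Zel'manov's work on Engel identities [22], we shall handle antisymmetrizations by means of odd variables.

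**Lemma 4.3.** The map $f_{r+2}$ is split.

*Proof:* Let $\Gamma=\Gamma_0\oplus\Gamma_1$ be the Grassmann algebra on countably many generators. Put $\tilde L=\Gamma\otimes L$ and $\tilde M=\Gamma\otimes M$, with
$$[\theta_1x_1,\dots,\theta_nx_n]=\theta_1\cdots\theta_n[x_1,\dots,x_n].$$
Eqs. (2.1)–(2.4) hold for homogeneous elements with the usual signs. Hence Lemma 4.1 holds for graded subspaces of $\tilde L$, with $\tilde M$ in place of $M$.

Let $X\in\Gamma_1\otimes L$, $Z=[X,\dots,X]$ and $A=\mathrm{ad}(X,\dots,X)$. If all $x_i=X$, the $n$ terms of (2.3) become equal, and so do those of (2.4). Thus, for homogeneous $z$,
$$\mathrm{ad}(Z,z)=\pm n\,A\,\mathrm{ad}(X,z)=\pm n\,\mathrm{ad}(X,z)\,A.$$
By (2.2), $[Z,X,z]=0$. Taking $z=(X,\dots,X)$ in the displayed formula therefore gives $A^2=0$. It follows that
$$\mathrm{ad}(Z,z)\,\mathrm{ad}(Z,z')=0\qquad\text{for all }z,z'\in\tilde L^{n-2}.\tag{4.2}$$

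Now let $s=n^{r+1}$, take $X_1,\dots,X_s\in\Gamma_1\otimes L$, and let $Y$ be the span of the corresponding $Z_1,\dots,Z_s$. The space $\mathfrak g(Y)$ is spanned by the even elements $c=\mathrm{ad}(Z_{i_1},\dots,Z_{i_{n-1}})$. By (4.2), $c^2=0$. For $D\in\Gamma_0\otimes\mathfrak g$, each term of $[D,c]$ retains one of the entries of $c$. So $c[D,c]=0$ by (4.2), that is, $cDc=0$.

Consider the Lie algebra $(\Gamma_0\otimes\mathfrak g)\ltimes(\Gamma_0\otimes M)$, in which the second summand is an abelian ideal on which the first acts by left multiplication. The relations $c^2=cDc=0$ show that each $c$ is a sandwich in it. So is the element $1$ of the abelian ideal. By Theorem 2.2 there is a $d$, independent of the $X_i$, such that $\mathfrak g(Y)^d=0$. By Lemma 4.1,
$$\big(\mathfrak k(Y^{(r+1)})\,\tilde M\big)^d\subset\tilde M\,\mathfrak g(Y)^d=0.$$
The element $T=T(X_1,\dots,X_s)=f_{r+1}(Z_1,\dots,Z_s)$ lies in $Y^{(r+1)}$. Therefore
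$$\mathrm{ad}(T,z^1)\,a_1\,\mathrm{ad}(T,z^2)\cdots a_{d-1}\,\mathrm{ad}(T,z^d)=0\qquad(a_i\in M,\ z^i\in L^{n-2}).\tag{4.3}$$

A tensor $\sum c_1\otimes\dots\otimes c_d\in M^{\otimes d}$ such that $\sum c_1a_1c_2\cdots a_{d-1}c_d=0$ for all $a_i\in M$ is zero. To see this, apply the relation to a vector, and use density to let each $a_i$ act as an arbitrary operator of rank one on the finite-dimensional space involved. We apply this remark to the coefficient of each Grassmann monomial in (4.3). Since the maps $\mathrm{ad}(\cdot,z)$ have no common kernel in $L$, we conclude that
$$T^{\otimes d}=0\quad\text{in }\Gamma\otimes L^{\otimes d},\quad\text{for all }X_1,\dots,X_s.$$

Take the least $d\geq1$ with this property. Choose $X_1^0,\dots,X_s^0$ and a linear form $\psi$ on $L^{\otimes(d-1)}$ such that some Grassmann monomial $\theta$ has non-zero coefficient in $\psi(T(X^0)^{\otimes(d-1)})$. Put
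$$X_i=X_i^0+\sum_{j=1}^n\eta_{ij}x_{ij},$$
where the $\eta_{ij}$ are new Grassmann generators and the $x_{ij}\in L$ are arbitrary. Consider the coefficient of $\theta\prod\eta_{ij}$ in the equation $T\,\psi(T^{\otimes(d-1)})=0$. The terms in which all the $\eta_{ij}$ come from the first factor add up to a non-zero multiple of $f_{r+2}(x_{11},\dots,x_{sn})$. Every other term contains a scalar form in a non-empty set of the $x_{ij}$. Hence $f_{r+2}$ is split. ∎

**Lemma 4.4.** If $f_j$ is not split, neither is $f_{j+1}$.

*Proof:* Let $f=f_j$, and let $f^1,\dots,f^n$ be copies of $f$ with disjoint sets of variables. We show by induction on $q=1,\dots,n$ that $[f^1,\dots,f^q,t]$ is not split for some $t\in L^{n-q}$. The case $q=n$ is the lemma.

By Lemma 4.2a) there are finitely many $D_i=\mathrm{ad}(t^i)$, $t^i\in E^{n-1}$, and linear maps $\pi_i:L\to L$ with $\sum\pi_iD_i=1$. Thus some $D_if$ is not split. This is the case $q=1$.

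Assume the claim for some $q<n$. Let $V$ be the space of $L$-valued multilinear maps in the variables of $f^1,\dots,f^q$, modulo the split ones. For $v\in L$ and $t\in L^{n-q-1}$, let $\sigma(v,t)\in V$ be the class of $[f^1,\dots,f^q,v,t]$. The $v$ such that $\sigma(v,t)=0$ for all $t$ form an ideal, as is seen by applying $D\in\mathfrak g$ and using the derivation property. By assumption this ideal is not $L$. Hence the map
$$L\to\prod_tV,\qquad v\mapsto(\sigma(v,t))_t\tag{4.4}$$
is injective.

Suppose that $[f^1,\dots,f^q,f(x),t]$ is split for every $t$, where $x$ denotes the variables of $f^{q+1}$. Fix split expressions for the finitely many $t$ whose entries belong to a given basis of $E$. Let $\lambda_1(x_{I_1}),\dots,\lambda_l(x_{I_l})$ be those scalar factors in these expressions which involve only variables from $x$. Each of the other terms is, for fixed $x$, split in the variables of $f^1,\dots,f^q$.

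Now let $t$ be arbitrary. We apply (4.1) to each entry of $t$ in turn, with the operators acting on $f^1$ and the other entries playing the role of $z$. This gives a finite sum
$$[f^1,\dots,f^q,f(x),t]=\sum a\,[\,bf^1,f^2,\dots,f^q,f(x),e\,],$$
where $a,b\in M$ and the tuples $e$ of basis vectors of $E$ depend only on $t$. Since $M$ is generated by derivations, $bf^1$ is a sum of maps obtained from $f^1$ by linear substitutions in its variables. Neither these substitutions nor the operators $a$ change the factors $\lambda_i$, and the other terms remain split for fixed $x$. Therefore
$$\sigma(f(x),t)=\sum_{i=1}^l\lambda_i(x_{I_i})\,h_{i,t}(x_{I_i^c})$$
for some $V$-valued multilinear maps $h_{i,t}$, with the same $\lambda_i$ for all $t$. Applying a linear left inverse of (4.4), we find that $f$ is split, a contradiction. ∎

**Proposition 4.1.** A central simple Filippov algebra of finite width is finite-dimensional.

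*Proof:* By Lemmas 4.3 and 4.4, $f_0$ is split. This means that the identity map of $L$ has finite rank. ∎

## 5. Linearly compact completions

In this section $L$ is an infinite-dimensional simple Filippov algebra over a field $K$, containing a subspace $H$ which satisfies (3.1). We let $M$ act on the dual space $L^*$ from the right, by composition.

**Lemma 5.1.** There is a non-zero $\xi\in L^*$ with $\dim\xi\mathfrak g<\infty$.

*Proof:* Let $Q=L/H$. By (3.1), any $v,v'\in H$ define a linear map
$$\mu_{vv'}:\wedge^{n-2}Q\to Q,\qquad\mu_{vv'}(t)=[v,v',t]\bmod H.$$
For a subspace $H'\subset H$ of finite codimension, let $\mathcal M(H')$ be the span of the $\mu_{vv'}$ with $v,v'\in H'$. Choose $H_1$ such that $\mathcal M=\mathcal M(H_1)$ has least dimension. Then $\mathcal M(H')=\mathcal M$ for all $H'\subset H_1$ of finite codimension.

Fix $z\in L^{n-3}$ and put $T_\mu=\mu(z,\cdot)\in\mathrm{End}\,Q$. Freezing the entries $z$ makes $L$ a ternary Filippov algebra, with inner derivations $a(v,v')=\mathrm{ad}(v,v',z)$. Subtracting (2.4) from (2.3) for this algebra gives
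$$\sum\big(a(v_1,v_2)\,a(v_3,v_4)+a(v_3,v_4)\,a(v_1,v_2)\big)=0,\tag{5.1}$$
where the sum runs over the cyclic permutations of $v_1,v_2,v_3$. For $v,v'\in H$, the operator $a(v,v')$ preserves $H$ and induces $T_{\mu_{vv'}}$ on $Q$.

Given $v_1,v_2\in H_1$, take $v_3,v_4$ in
$$H'=\{v\in H_1:\mu_{v_1v}=\mu_{v_2v}=0\},$$
which has finite codimension. Then only the displayed term of (5.1) survives on $Q$, and the $\mu_{v_3v_4}$ span $\mathcal M$. Thus the operators $T_\mu$, $\mu\in\mathcal M$, anticommute. In particular $T_\mu^2=0$ for all $\mu\in\mathcal M$ and all $z$.

We claim that the images of all $\mu\in\mathcal M$ lie in one proper subspace of $Q$. There are three cases.

a) If $\dim Q<n-2$, then $\mathcal M=0$.

b) If $\dim Q=n-2$, let $z$ span a hyperplane of $Q$. The nilpotent operator $T_\mu$ kills this hyperplane, so its image, which is that of $\mu$, lies in it. The hyperplane being arbitrary, $\mu=0$.

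c) If $\dim Q=n-1$, a volume form identifies $\wedge^{n-2}Q$ with $Q^*$, and $\mu$ with a tensor $(b_{ij})\in Q\otimes Q$. For any basis $(w_1,w_2,z)$ of $Q$, the operator induced by $T_\mu$ on $Q/\langle z\rangle$ is a non-zero multiple of
$$\begin{pmatrix}b_{12}&-b_{11}\\ b_{22}&-b_{21}\end{pmatrix}.$$
Its trace and determinant vanish. As this holds in every basis, $(b_{ij})$ is symmetric of rank at most one. A linear space of such tensors has dimension at most one. So all the images lie in a line, which is a proper subspace since $n-1\geq2$.

Let $\xi\ne0$ be a linear form which vanishes on $H$ and on all these images. Then $\xi([H_1,H_1,L,\dots,L])=0$. For $v\in H_1$, the value $\xi([v,t_2,\dots,t_n])$ therefore depends only on the classes of the $t_i$ in the finite-dimensional space $L/H_1$. Hence
$$H_2=\{v\in H_1:\xi([v,L,\dots,L])=0\}$$
has finite codimension in $L$. All elements of $\xi\mathfrak g$ vanish on $H_2$, which proves the lemma. ∎

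**Proposition 5.1.** $L$ is isomorphic to a dense subalgebra of a simple linearly compact Filippov algebra over $K$.

*Proof:* Let $\xi$ be as in Lemma 5.1, and put $N=\xi M$, $N_j=\xi F_j$. Since $(\eta D)\mathfrak g\subset(\eta\mathfrak g)D+\eta\mathfrak g$ for $D\in\mathfrak g$, the space $\eta\mathfrak g$ is finite-dimensional for every $\eta\in N$. In particular all $N_j$ are finite-dimensional. The $n$-form $d\eta=\eta([\cdot,\dots,\cdot])$ vanishes as soon as one argument is annihilated by $\eta\mathfrak g$, so
$$d\eta\in\wedge^n(\eta\mathfrak g).\tag{5.2}$$

We first show that every non-zero submodule $N'\subset N$ meets $N_1$. Suppose that $N'\cap N_1=0$. Choose $j$ with $N'\cap N_j\ne0$, and put $P=N'\cap N_{j+1}$. Since $P\cap N_1=0$, the annihilators of these spaces satisfy $L=P^\perp+N_1^\perp$.

Let $\eta\in N'\cap N_j$ and $D=\mathrm{ad}(x_1,\dots,x_{n-1})$. If some $x_i\in P^\perp$, then $\eta D=0$ by (5.2), because $\eta\mathfrak g\subset P$. If all $x_i\in N_1^\perp$, then $\xi D=0$ by (5.2), and writing $\eta=\xi a$ with $a\in F_j$ we get $\eta D=\xi[a,D]\in N_j$. Thus $N'\cap N_j$ is a non-zero finite-dimensional submodule of $L^*$. Its annihilator is a proper ideal of finite codimension in $L$, which is impossible.

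Now choose a non-zero submodule $N'$ for which $\dim(N'\cap N_1)$ is least. Then $N''=(N'\cap N_1)M$ is a simple module, since each of its non-zero submodules contains $N'\cap N_1$. By (5.2), $d$ maps $N''$ into $\wedge^nN''$. Its transpose is a continuous $n$-bracket on the linearly compact space $\hat L=(N'')^*$.

The natural map $L\to\hat L$ preserves brackets and has dense image. It is non-zero, hence injective. The fundamental identity holds in $\hat L$ by continuity. The annihilator of a closed ideal of $\hat L$ is a submodule of $N''$, so $\hat L$ is simple. ∎

## 6. Simple Filippov algebras as algebras of Jacobians

**Theorem 6.1.** Let $L$ be a simple Filippov algebra with $n\ge3$, of any dimension, over a field $k$ of characteristic zero. Let $C$ be its centroid. Then there is an algebraically closed field $K\supset C$ such that:

a) $L\otimes_CK$ is isomorphic to a dense subalgebra of one of the algebras $S^n$, $W^n$, $SW^n$, $O^n$ over $K$;

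b) $L$ is isomorphic to a $k$-subalgebra of $K[[y_1,\dots,y_n]]/K$ with the Nambu bracket.

If $k$ is algebraically closed and $\dim L<|k|$, for instance if $L$ is a complex algebra of countable dimension, one may take $K=k$.

*Proof:* We regard $L$ as a central simple algebra over $C$. If $\dim_CL<\infty$, let $K$ be the algebraic closure of $C$. Then $L\otimes_CK\cong O^n$ by Theorem 2.1.

Otherwise $L$ has infinite width, by Proposition 4.1. Proposition 3.1 provides $K$ and a subspace $H$ of the simple algebra $L\otimes_CK$ satisfying (3.1). Proposition 5.1 and Theorem 2.1 then give a).

For b) it is enough to embed $SW^n$, $W^n$ and $O^n$ in $J$, since a simple subalgebra of $J$ contains no non-zero constants. Such embeddings are known (see [12]), and we recall them. The algebra $SW^n$ is contained in $J$ by definition. For $W^n$, let $g\in K[[y_n]]$ solve $g^{n-2}g'=(-1)^{n-1}$ with $g(0)=1$. Then $f\mapsto gf$ preserves brackets. Finally, $O^n$ is the algebra of linear functions on the unit sphere of $K^{n+1}$, with the Jacobian taken relative to the invariant volume form. It suffices to expand these functions at a point, in formal coordinates in which that form is $dy_1\wedge\dots\wedge dy_n$.

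If $k$ is algebraically closed and $\dim L<|k|$, then $\dim_kC<|k|$, so $C=k$. The last assertion now follows from that of Proposition 3.1. ∎

*Note.* The algebra $J$ is of type $S$ in the sense of [10,12]. It equals its derived algebra, and its centre is $K$. Thus b) proves the conjecture of [12]. The theorem does not list the dense simple subalgebras of the four algebras, of which there are many (see [11]).

Multilinear identities are unaffected by extension of scalars and by passing to a dense subalgebra. Hence we also have the following.

**Corollary 6.1.** A simple Filippov algebra with $n\ge3$ has the same multilinear identities as one of $S^n$, $W^n$, $SW^n$, $O^n$. In particular, it satisfies all the identities of the classical Nambu bracket.

**Example (*Reduction to $su(N)$*).** Let $L$ be a real or complex Filippov algebra. Freezing $z\in L^{n-2}$ gives a Lie algebra $L_z$ with bracket $[a,b]=[a,b,z]$. We claim that, if $L$ is simple, $L_z$ contains no copy of $su(N)$ with $N\ge3$.

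By Theorem 6.1, such a copy would lie in $J/K$, with the bracket induced by $\{f,g\}=[f,g,z]$. By Whitehead's lemma it lifts to a homomorphism $\iota:su(N)\to J$. If $\Omega$ is the field of fractions of $J$, we may regard $\iota$ as a non-zero point of the dual of $su(N)\otimes_{\mathbb R}\Omega=sl(N,\Omega)$. The Lie–Poisson tensor at this point is
$$\iota([a,b])=\{\iota a,\iota b\}.$$
This is an $n\times n$ determinant with $n-2$ fixed columns, so it has rank at most two over $\Omega$. But the non-zero coadjoint orbits of $sl(N)$ have dimension at least $2N-2\geq4$, which proves the claim.

Simplicity cannot be dropped here, nor in Theorem 6.1b). For any Lie algebra $\mathfrak s$, the space $\mathfrak s\oplus\langle z_1,\dots,z_{n-2}\rangle$, whose only non-zero brackets are $[a,b,z_1,\dots,z_{n-2}]=[a,b]$ for $a,b\in\mathfrak s$, is a non-simple Filippov algebra which reduces to $\mathfrak s$. A non-classical $n$-bracket must therefore give up simplicity, full skew-symmetry or, as in [8], the fundamental identity.
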